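\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Prog}{\operatorname{Prog}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ml}{\operatorname{ML}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\vb}[1]{\boldsymbol{#1}}
\newcommand{\bl}{\vb{\lambda}}
\newcommand{\bmu}{\vb{\mu}}
\newcommand{\bc}{\vb{\chi}}
\newcommand{\bxi}{\vb{\xi}}
\newcommand{\bphi}{\vb{\phi}}
\newcommand{\eps}{\varepsilon}

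\title{Relative Lonely Runner spectra in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J13; Secondary 11U05, 11B25, 52C07}
\keywords{Lonely Runner Conjecture, relative spectra, Diophantine sets}

\begin{document}

\begin{abstract}
The relative Lonely Runner spectrum $\cS_k(U)$ of an $m$-dimensional subtorus $U\subseteq(\R/\Z)^n$ records the $L^\infty$-distances from the proper $k$-dimensional subtori of $U$ to $(1/2,\ldots,1/2)$. Trakulthongchai described it by finitely many arithmetic progressions when $k=m-1$. We treat every $k$. We prove that the same description always holds for the $(m-k-1)$th derived set of $\cS_k(U)$, and we identify what replaces progressions in the spectrum itself. Every spectrum is defined by a Diophantine equation with polynomially bounded unknowns. Conversely, every set of positive integers with such a definition is, up to finitely many elements, the preimage of a spectrum under a rational function. This converse holds in each codimension $m-k\geq2$, and also in each order $k\geq1$. In particular, membership in one fixed spectrum $\cS_1(U)$ can be NP-complete.
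\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lonely runners and their spectra}
Suppose that $n$ runners leave the start of a circular track of length $1$ together, at constant non-zero integer speeds $v_1,\ldots,v_n$. Their \emph{maximum loneliness} is $\ml(\vb v)=\max_t\min_i\|tv_i\|_\T$, where $\T=\R/\Z$ and $\|\cdot\|_\T$ is the distance to the nearest integer. The Lonely Runner Conjecture of Wills \cite{Wills} and Cusick \cite{Cusick} predicts that $\ml(\vb v)\geq1/(n+1)$. Kravitz \cite{Kravitz} proposed studying all the values of $\ml$. He, and later Fan and Sun \cite{FS}, found families of values whose distances from $1/n$ are the reciprocals of an arithmetic progression.

We use the geometric language of \cite{GK,JK}. For $\vb x\in\T^n$, let
\[
D(\vb x)=\tfrac12-\min_i\|x_i\|_\T
\]
be the $L^\infty$-distance to $(1/2,\ldots,1/2)$. For a subtorus $T$, that is, a closed connected subgroup, let $D(T)$ be the minimum of $D$ on $T$. Thus $D(\langle\vb v\rangle_\R)=1/2-\ml(\vb v)$. We call $T$ \emph{proper} if $D(T)<1/2$. For a proper subtorus $U$ and $k\geq1$, the \emph{relative spectrum} of \emph{order} $k$ is
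\[
\cS_k(U)=\{D(T):T\subseteq U\text{ is a proper subtorus and }\dim T=k\}.
\]
Its \emph{codimension} is $\dim U-k$, and it is empty when $k>\dim U$.

Write $\acc S$ for the set of accumulation points of $S$, and $\acc^jS$ for the $j$th iterate, with $\acc^0S=S$. The arguments of Giri and Kravitz \cite{GK} give
\begin{equation}\label{eq:acc}
\acc^j\cS_k(U)\subseteq\cS_{k+j}(U)\subseteq\cS_k(U);
\end{equation}
we recall the proof in Section \ref{sec:height}.

\subsection{The structure theorems}
Let $\Prog(\alpha,\beta)=\{\alpha s+\beta:s\in\Z_{\geq0}\}$. We say that a set has \emph{progression structure at $d$} if it has finite symmetric difference with
\[
\bigcup_{i=1}^I\left(d+\frac1{\Prog(\alpha_i,\beta_i)}\right)
\]
for some $I\geq0$ and $\alpha_i,\beta_i\in\Q_{>0}$. The following theorem is due to Jain and Kravitz \cite[Theorem 1.1]{JK} for $m=2$ and to Trakulthongchai in general.

\begin{theorem}[{\cite[Theorem 1.3]{Tr}}]\label{thm:old}
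If $U$ is a proper subtorus of dimension $m\geq2$, then $\cS_{m-1}(U)$ has progression structure at $D(U)$.
\end{theorem}

Jain and Kravitz raised the problem of finding a structure theorem beyond codimension one, beginning with $\cS_1(U)$ for $\dim U=3$. For the full torus, codimension two was recently settled by Yi, Gill, Kim and Bu \cite{YGKB}. They show that $\cS_{n-2}(\T^n)=\acc^{n-3}\cS_1(\T^n)=\cS_1(\T^3)$, and they give a four-parameter formula for this set. We consider arbitrary $U$ and arbitrary codimension. Our first result contains Theorem \ref{thm:old} as the case $k=m-1$.

\begin{theorem}\label{thm:top}
Let $U$ be a proper subtorus of dimension $m$, and let $1\leq k<m$. Then $\acc^{m-k-1}\cS_k(U)$ has progression structure at $D(U)$.
\end{theorem}

There is also a local form, whose case $j=0$ and $U=\T^n$ is \cite[Corollary 1.4]{Tr}.

\begin{corollary}\label{cor:local}
Let $U$ be a proper subtorus, let $k\geq1$ and $j\geq0$, and let $d\notin\cS_{k+j+2}(U)$. For some $\eps>0$, the set $\acc^j\cS_k(U)\cap(d,d+\eps)$ has progression structure at $d$.
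\end{corollary}

Our main results concern the whole spectrum. They also show that no smaller number of iterations of $\acc$ would suffice in Theorem \ref{thm:top}.

\subsection{Bounded Diophantine sets}
For $S\subseteq\Q$ and a rational function $R\in\Q(s)$, the \emph{trace of $S$ along $R$} is $\{s\in\Z_{>0}:R(s)\in S\}$. A rational function over $\Q$ that is integral at infinitely many integers is a polynomial. Hence every trace of a set with progression structure is eventually periodic. This applies to all spectra of codimension one. In every other codimension we determine exactly which traces occur.

\begin{definition}
A set $A\subseteq\Z^r$ is \emph{bounded Diophantine} if there are an integer polynomial $P(\vb a,\vb x)$ and a constant $C$ such that the equation $P(\vb a,\vb x)=0$ has no integer solution $\vb x$ when $\vb a\notin A$, and has one with $\|\vb x\|_\infty\leq(2+\|\vb a\|_\infty)^C$ when $\vb a\in A$.
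\end{definition}

This is a variant, with polynomial bounds, of a class introduced by Adleman and Manders \cite{AM}. It contains the eventually periodic sets of positive integers, but also the squares, the composite numbers and the Fibonacci numbers.

\begin{theorem}\label{thm:dioph}
For every proper subtorus $U$ and every $k\geq1$, the set
\[
\{(p,q)\in\Z^2:q\geq1,\ p/q\in\cS_k(U)\}
\]
is bounded Diophantine.
\end{theorem}

\begin{theorem}\label{thm:univ}
Let $A\subseteq\Z_{>0}$ be bounded Diophantine. There are a proper subtorus $U$ of some $\T^n$, whose dimension $m$ may be taken arbitrarily large, and $R_1,\ldots,R_{m-2}\in\Q(s)$, such that
\[
R_k(s)\in\cS_k(U)\iff s\in A
\]
for all $1\leq k\leq m-2$ and all sufficiently large integers $s$. More generally, for such $s$ and for $k+j\leq m-2$, we have $R_{k+j}(s)\in\acc^j\cS_k(U)$ if and only if $s\in A$.
\end{theorem}

Together these theorems give the classification.

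\begin{corollary}\label{cor:class}
Fix $c\geq2$ and $k\geq1$. For $A\subseteq\Z_{>0}$, the following are equivalent:
\begin{enumerate}
\item $A$ is bounded Diophantine;
\item $A$ has finite symmetric difference with a trace of a relative spectrum of codimension $c$;
\item $A$ has finite symmetric difference with a trace of a relative spectrum of order $k$.
\end{enumerate}
\end{corollary}

The proofs of Theorem \ref{thm:old} are constructive, and that theorem gives a polynomial-time membership test for each spectrum of codimension one. The situation changes in higher codimension.

\begin{corollary}\label{cor:complexity}
\leavevmode
\begin{enumerate}
\item There is a proper subtorus $U$ of some dimension $m\geq3$ such that, for each $1\leq k\leq m-2$, deciding whether a given rational number lies in $\cS_k(U)$ is NP-complete.
\item No algorithm decides, given $U$ and $R$, whether the trace of $\cS_{\dim U-2}(U)$ along $R$ is infinite.
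\end{enumerate}
\end{corollary}

Theorems \ref{thm:top} and \ref{thm:dioph} apply to all $U$, including $U=\T^n$ and the three-dimensional tori of Jain and Kravitz's problem. The tori in Theorem \ref{thm:univ} are specially constructed and have large dimension. We do not determine which traces occur for those two smaller classes.

\subsection{Preliminaries}
Section \ref{sec:height} collects estimates on subtori of small height. We prove Theorem \ref{thm:top} in Section \ref{sec:top}, Theorem \ref{thm:dioph} in Section \ref{sec:dioph}, and Theorem \ref{thm:univ} in Section \ref{sec:univ}.

Vectors and matrices are written in boldface, $\pi$ is reduction modulo $1$, and $\{x\}$ is the fractional part. An $m$-dimensional subtorus $U\subseteq\T^n$ is the isomorphic image of $\T^m$ under a map $\vb x\mapsto(\bc_i\cdot\vb x)_{i\leq n}$, where $\bc_1,\ldots,\bc_n$ generate $\Z^m$. Every generating list defines such a subtorus. We identify $U$ with $\T^m$, and also regard $D$ as a function on $\R^m$. The set $\{\vb x\in\R^m:D(\vb x)\leq t\}$ is then the union of the polytopes
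\begin{equation}\label{eq:Y}
Y_{\vb a}(t)=\{\vb x\in\R^m:|\bc_i\cdot\vb x-a_i-\tfrac12|\leq t\text{ for all }i\},\qquad\vb a\in\Z^n,
\end{equation}
which are disjoint when $t<1/2$. We write $Z(T)$ for the set of points of $T$ where $D$ equals $D(T)$.

The subtori of codimension $c$ in $U$ are the annihilators $\Lambda^\perp$ of the saturated lattices $\Lambda\subseteq\Z^m$ of rank $c$. For primitive $\bl$, we put $H_{\bl}=(\Z\bl)^\perp$. A collection of rational numbers has \emph{height at most $H$}, where always $H\geq2$, if its numerators and denominators are at most $H$ in absolute value. A subtorus $\Lambda^\perp$ has height at most $H$ if some basis of $\Lambda$ does.

Implied constants may depend on $U$. In fixed dimension, solving a linear system, passing to Hermite normal form, and extending a basis of a saturated lattice to a basis of $\Z^m$ all turn data of height at most $H$ into data of height $H^{O(1)}$; see \cite[Chapters 3--5]{Sch}.

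\section{Subtori of small height}\label{sec:height}

Fix a proper subtorus $U$ of dimension $m$. Given $T=\Lambda^\perp\subseteq U$, choose a Minkowski-reduced basis $\bl_1,\ldots,\bl_c$ of $\Lambda$. Its lengths are non-decreasing and their product is $O(\det\Lambda)$. Put
\[
W_j=\langle\bl_1,\ldots,\bl_j\rangle_\Z^\perp,\qquad\Pi_j=\|\bl_1\|_2\cdots\|\bl_j\|_2,
\]
so that $U=W_0\supset\cdots\supset W_c=T$. Density estimates of the following kind go back to \cite{GK}, and they are combined with denominator bounds along a flag in \cite{YGKB}.

\begin{lemma}\label{lem:flag}
For $j<c$ we have $0\leq D(T)-D(W_j)\ll1/\|\bl_{j+1}\|_2$. For $j\leq c$, the number $D(W_j)$ and the coordinates of some point of $Z(W_j)$ have a common denominator $O(\Pi_j)$.
\end{lemma}

\begin{proof}
Let $\pi(\vb x)\in Z(W_j)$. By Hadamard's inequality, the dual basis in the span of $\Lambda$ satisfies $\|\bl_i^*\|_2\ll1/\|\bl_i\|_2$. The point $\vb x-\sum_{i>j}\{\bl_i\cdot\vb x\}\bl_i^*$ projects into $T$, and $D$ is Lipschitz. This proves the first claim.

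Choose $\vb a$ with $\vb x\in Y_{\vb a}(D(W_j))$. Then $D(W_j)$ is the least $t$ on the polyhedron
\[
\{(\vb y,t):\vb y\in Y_{\vb a}(t),\ \bl_i\cdot\vb y=\bl_i\cdot\vb x\text{ for }i\leq j\}.
\]
This polyhedron contains no line, so the minimum is attained at a vertex. Cramer's rule and Hadamard's inequality bound the denominator of that vertex by $O(\Pi_j)$.
\end{proof}

\begin{lemma}\label{lem:gap}
There is $c_0=c_0(U)>0$ with the following property. If $T\subseteq U$ is a subtorus, $q\geq1$, and $0\leq D(T)-p/q<c_0q^{-2^m}$, then there is a subtorus $W$ of height $(2q)^{O(1)}$ with $T\subseteq W\subseteq U$ and $D(W)=p/q$.
\end{lemma}

\begin{proof}
Let $j$ be least with $D(W_j)\geq p/q$. For $i<j$, Lemma \ref{lem:flag} gives
\[
\frac1{q\Pi_i}\ll\frac pq-D(W_i)\leq D(T)-D(W_i)\ll\frac1{\|\bl_{i+1}\|_2}.
\]
Thus $\Pi_{i+1}\ll q\Pi_i^2$, and so $\Pi_j\ll q^{2^j-1}$. If $D(W_j)\neq p/q$, then $D(T)-p/q\gg1/(q\Pi_j)\gg q^{-2^m}$, which is impossible for small $c_0$. Take $W=W_j$.
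\end{proof}

\begin{lemma}\label{lem:through}
If $W\subseteq U$ has height at most $H$ and $1\leq k\leq\dim W$, then $W$ contains a $k$-dimensional subtorus $T$ of height $H^{O(1)}$ with $D(T)=D(W)$.
\end{lemma}

\begin{proof}
Choose a basis $\bl_1,\ldots,\bl_m$ of $\Z^m$, of height $H^{O(1)}$, whose first $j$ vectors cut out $W$. By Lemma \ref{lem:flag}, some $\vb x\in Z(W)$ has order $g\leq H^{O(1)}$. Write $\bl_i\cdot\vb x\equiv a_i/g$ with $0\leq a_i<g$. Putting $(a_{j+1},\ldots,a_m)$ into Hermite normal form changes $\bl_{j+1},\ldots,\bl_m$ so that $\bl_i\cdot\vb x\equiv0$ for all $i<m$. The first $m-k$ vectors now cut out a subtorus of $W$ through $\vb x$.
\end{proof}

The last lemma of this section is due to Giri and Kravitz \cite{GK} for $U=\T^n$; see also \cite[Section 1.2]{JK}.

\begin{lemma}\label{lem:local}
For every $d\in\R$ there are finitely many proper subtori $W\subseteq U$ with $D(W)=d$, possibly none, such that $\cS_k(U)$ agrees with the union of the $\cS_k(W)$ in a neighbourhood of $d$.
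\end{lemma}

\begin{proof}
Lemma \ref{lem:flag}, applied inside $W$ with $j=0$, shows the following: if $D(W)<d'$, then the subtori $T\subseteq W$ with $D(T)\geq d'$ lie in finitely many codimension-one subtori of $W$. By induction on dimension, the subtori $T\subseteq U$ with $D(T)\geq d$ lie in finitely many $W$ with $D(W)\geq d$. Those with $D(W)>d$ contribute nothing near $d$.

It remains to exclude a sequence with $D(T_i)$ increasing strictly to $d$. Take $W\subseteq U$ of least dimension containing infinitely many $T_i$. Then $D(W)<d$, and the first sentence, with $D(W)<d'<d$, contradicts the choice of $W$.
\end{proof}

If $d\in\acc\cS_k(U)$, then one of these $W$ has dimension greater than $k$. Together with Lemma \ref{lem:through}, this proves \eqref{eq:acc}.

\section{Progressions in every codimension}\label{sec:top}

Let $U$ be proper of dimension $m\geq2$, and put $\delta=D(U)$. For a proper subtorus $W\subseteq U$, let $V(W)$ be the span of the directions of all line segments in $\pi^{-1}(Z(W))$. We call $W$ \emph{thin} if $\dim V(W)<\dim W$. We shall show that the thin subtori of codimension one are responsible for the set in Theorem \ref{thm:top}.

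\subsection{Describing the minima}
Choose $t_1>0$ small, with $\delta+t_1<1/2$. Up to translation by $\Z^m$, finitely many of the polytopes $Y_{\vb a}(\delta+t)$ are non-empty for $t\leq t_1$, and these are already non-empty at $t=0$. Call them $Y_1(t),\ldots,Y_J(t)$.

A vertex of $Y_j(t)$ solves $m$ of the defining equations, so it has the form $\vb z+t\vb w$ with $\vb z,\vb w\in\Q^m$. After shrinking $t_1$, the inequalities that such a point satisfies, and those it satisfies with equality, do not depend on $t\in(0,t_1]$. Hence the vertices of $Y_j(t)$ are indexed by a fixed finite set $\mathcal V_j$ of pairs $(\vb z,\vb w)$. The faces correspond to fixed subsets of $\mathcal V_j$ and have fixed direction spaces. Letting $t\to0$ shows that $Y_j(0)$ is the convex hull of the points $\vb z$. Let $M$ be a common denominator of all these points.

Suppose that $D(H_{\bl})=\delta+t$ with $0<t\leq t_1$. The hyperplanes $\bl\cdot\vb x\in\Z$ then miss the interiors of the $Y_j(t)$. Therefore $\pi^{-1}(Z(H_{\bl}))$ is a disjoint union of integer translates of faces of these polytopes.

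The next lemma extends the finiteness criterion of \cite[Section 7]{JK}.

\begin{lemma}\label{lem:thin}
If $U$ is not thin, then $\cS_{m-1}(U)$ is finite. If $U$ is thin, then $\delta\in\acc^{m-k}\cS_k(U)$ for $1\leq k\leq m$.
\end{lemma}

\begin{proof}
If $D(H_{\bl})>\delta$, then $\bl$ varies by less than $1$ on each segment in $\pi^{-1}(Z(U))$. When $U$ is not thin, this leaves finitely many $\bl$.

Suppose that $U$ is thin. Choose a non-zero $\bmu\in\Z^m$ orthogonal to $V(U)$, and some $\bc_i$ not parallel to $\bmu$. Let $W_s$ be the identity component of the kernel of $\bc_i+sM\bmu$. On $Z(U)$ the character $M\bmu$ vanishes and $\bc_i$ never does, so $D(W_s)>\delta$. The $W_s$ are distinct, so $D(W_s)\to\delta$ by Lemma \ref{lem:flag}.

For large $s$, an edge direction of some $Y_j(t)$ that is orthogonal to $\bc_i+sM\bmu$ is orthogonal to both $\bc_i$ and $\bmu$. Thus $\dim V(W_s)\leq m-2$, and $W_s$ is thin. The claim follows by induction on $m-k$, the case $m=k$ being trivial.
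\end{proof}

\subsection{Obtaining progressions}
We need the following result on primitive vectors.

\begin{lemma}[{\cite[Lemma 2.7]{Tr}}]\label{lem:Tr}
Let $\ell$ be an integral linear form that is positive on a rational polyhedron $P\subseteq\R^m$. Its values at the primitive vectors of $P$ in a given residue class modulo $M$ form, up to finite symmetric difference, a finite union of progressions $\Prog(a,b)$ with $a,b\in\Z_{>0}$.
\end{lemma}

\begin{lemma}\label{lem:thinprog}
The set of values $D(W)$, as $W$ ranges over the thin proper subtori of codimension one in $U$, has progression structure at $\delta$.
\end{lemma}

\begin{proof}
We partition the parameter space, as in \cite{JK,Tr}. All but finitely many primitive $\bl$ satisfy $D(H_{\bl})<\delta+t_1$, and we consider only these. Fix the class of $\bl$ modulo $M$. This fixes every $\{\bl\cdot\vb z\}$.

We have $D(H_{\bl})>\delta$ exactly when all these fractional parts are non-zero and, for each $j$, the integer $\bl\cdot\vb z-\{\bl\cdot\vb z\}$ is constant on $\mathcal V_j$. The latter conditions are linear equations in $\bl$. When both requirements hold, looking at the first time a vertex reaches an integer level of $\bl$ gives
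\[
\frac1{D(H_{\bl})-\delta}=\max_{j}\ \max_{(\vb z,\vb w)\in\mathcal V_j}\ \max_{\sigma=\pm1}\frac{\sigma\bl\cdot\vb w}{\{-\sigma\bl\cdot\vb z\}}.
\]
This is a maximum of finitely many rational linear forms. The terms attaining it list the vertices of the faces that make up $Z(H_{\bl})$. They therefore determine whether $H_{\bl}$ is thin.

Prescribing these terms, and requiring the maximum to be positive, imposes finitely many rational linear equations and strict inequalities. On integer vectors, each strict inequality is equivalent to a stronger non-strict one. Thus the relevant $\bl$ are the primitive vectors of our residue class in finitely many rational polyhedra. On each polyhedron, $D(H_{\bl})=\delta+\gamma/\ell(\bl)$ with $\gamma\in\Q_{>0}$ and $\ell$ as in Lemma \ref{lem:Tr}. That lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Put $c=m-k$. By Theorem \ref{thm:old} we may assume that $c\geq2$. We claim that $\acc^{c-1}\cS_k(U)$ agrees, except possibly at $\delta$, with the set in Lemma \ref{lem:thinprog}. It contains that set by Lemma \ref{lem:thin}.

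Conversely, let $d\in\acc^{c-1}\cS_k(U)$ with $d>\delta$. Since $\acc$ commutes with finite unions, Lemma \ref{lem:local} gives $W\subsetneq U$ with $D(W)=d$ and $d\in\acc^{c-1}\cS_k(W)$. By \eqref{eq:acc}, the set $\cS_{m-1}(W)$ is non-empty and $\cS_{m-2}(W)$ is infinite. Hence $\dim W=m-1$, and $W$ is thin by Lemma \ref{lem:thin}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
By \eqref{eq:acc}, the subtori $W$ of Lemma \ref{lem:local} have dimension at most $k+j+1$. Theorem \ref{thm:top} applies to those of dimension $k+j+1$. For the others, $\acc^j\cS_k(W)\subseteq\{d\}$.
\end{proof}

\section{Diophantine descriptions of spectra}\label{sec:dioph}

Bounded Diophantine sets are closed under finite unions (multiply the equations), finite intersections (add their squares), and polynomial substitutions. They are also closed under existential quantification, provided that a witness of polynomial size exists whenever any witness does. Lagrange's four-square theorem handles polynomial inequalities. By the Tarski--Seidenberg theorem, we may therefore impose any condition given by a first-order formula over the ordered field $\R$.

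The one remaining difficulty is to express that a polytope has \emph{no} integer point. We use the recursion behind Lenstra's algorithm \cite{Lenstra}. It rests on Khinchin's flatness theorem (see \cite{KL}): for each $c$ there is an integer $\omega$ such that every convex body $K\subseteq\R^c$ without integer points satisfies $\vb g\cdot K\subseteq[h,h+\omega]$ for some primitive $\vb g\in\Z^c$ and some $h\in\Z$.

\begin{lemma}\label{lem:free}
Consider a finite system of non-strict linear inequalities whose coefficients are integer polynomials in $\vb a$. Suppose that its solution set is bounded for each $\vb a\in\Z^r$, and let $K_{\vb a}\subseteq\R^c$ be the projection of that set to $c$ of the coordinates. Then $\{\vb a:K_{\vb a}\cap\Z^c=\emptyset\}$ is bounded Diophantine.
\end{lemma}

\begin{proof}
We use induction on $c$. For $c=0$ the condition is first-order over $\R$. For $c\geq1$, we claim that it is equivalent to the existence of an integer matrix $\mat G$ with $\det\mat G=\pm1$ and an integer $h$ such that:
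\begin{enumerate}
\item the first coordinate of each point of $\mat GK_{\vb a}$ lies in $[h,h+\omega]$;
\item for $i=0,\ldots,\omega$, the slice $\{\vb y\in\R^{c-1}:(h+i,\vb y)\in\mat GK_{\vb a}\}$ has no integer point.
\end{enumerate}
These conditions are clearly sufficient. The first is first-order over $\R$, and the second is bounded Diophantine in $(\vb a,\mat G,h)$ by induction.

It remains to find $\mat G$ and $h$ of polynomial size when $K_{\vb a}$ has no integer point. This is trivial if $K_{\vb a}$ is empty. Otherwise its vertices have polynomial height. If it is full-dimensional, take $\vb g$ from the flatness theorem. This vector has product at most $\omega$ in absolute value with $c$ independent differences of vertices, so it has polynomial size. If $K_{\vb a}$ is not full-dimensional, take a primitive $\vb g$ of polynomial size orthogonal to its affine hull. In either case, complete $\vb g$ to a unimodular matrix $\mat G$ with first row $\vb g$.
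\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dioph}]
We may assume that $c=m-k\geq1$, and we impose $q\geq1$ and $0\leq2p<q$. The $k$-dimensional subtori of $U$ are the kernels $T$ of the integer $c\times m$ matrices $\mat L$ that have an integer right inverse $\mat L'$. By Lemmas \ref{lem:gap} and \ref{lem:through}, if $p/q\in\cS_k(U)$, then it is attained with $\mat L$ and $\mat L'$ of height $(2q)^{O(1)}$. It therefore suffices to express $D(T)=p/q$ by a bounded Diophantine condition on $(p,q,\mat L)$.

By Lemma \ref{lem:flag}, the denominator of $D(T)$ is at most $E=C(1+\sum L_{ij}^2)^c$, for a suitable integer $C$. Thus $D(T)=p/q$ if and only if the inequality $D(T)\leq t$ holds for $t=p/q$ and fails for $t=p/q-1/(qE)$.

That inequality says that one of the polytopes $\mat L\bigl(Y_{\vb a}(t)\cap[0,1]^m\bigr)$ contains an integer point, where $\vb a$ ranges over a fixed finite set. Its truth is witnessed by an integer point of polynomial size. Its failure is bounded Diophantine by Lemma \ref{lem:free}, after clearing denominators.
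\end{proof}

\section{Spectra with a prescribed trace}\label{sec:univ}

\subsection{Proof sketch of Theorem \ref{thm:univ}}
Most of the work is in codimension two. We construct $U$ so that $D$ has finitely many minima $\pm\vb z_j$, and its sublevel sets near $\vb z_j$ are dilates of a polytope $K_j$ of our choice. The number $R_{m-2}(s)$ will be extremely close to a fraction with denominator of order $N$, where $N$ is a fixed power of $s$ up to a constant factor. By Lemma \ref{lem:gap}, a subtorus $H_{\bl}\cap H_{\bmu}$ attaining it can be written so that $H_{\bl}$ attains this fraction. The coordinates of $\bl$ will be the unknowns of our Diophantine equation.

The difference between the two values is governed by a product $ab$, which depends on the edge of the $K_j$ that the subtorus touches. We choose $R_{m-2}$ so that only one edge, which belongs to $K_0$, can give a large enough product. The subtorus must also miss the interiors of the other polytopes. We arrange the resulting inequalities along a tree so that they bound $b$ by a prescribed polynomial expression in $\bl$. The required value of $ab$ is then attainable exactly when $\bl$ solves the equation. Finally, we pass to smaller $k$ one dimension at a time.

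\subsection{Prescribing the minima}

\begin{lemma}\label{lem:realize}
Let $Q\geq7$ be prime, and let $\cJ$ index a non-empty set of coordinates of $\R^m$. For $j\in\cJ$, let $\vb z_j$ be $1/Q$ times the corresponding unit vector, and let
\[
K_j=\{\vb y\in\R^m:\bphi\cdot\vb y\leq1\text{ for all }\bphi\in\Phi_j\}
\]
be bounded, where $\Phi_j\subseteq\Q^m$ is finite. Suppose that each $\bphi\in\Phi_j$ has denominators prime to $Q$, with $\phi_j\equiv-2$ and $\phi_i\equiv3\pmod Q$ for $i\in\cJ\setminus\{j\}$.

Then there are a subtorus $U\cong\T^m$ of some $\T^n$ with $D(U)=1/2-2/Q$, and an integer $M\geq1$, such that for all sufficiently small $t\geq0$,
\begin{equation}\label{eq:sublevel}
\{\vb x\in U:D(\vb x)\leq D(U)+Mt\}=\bigcup_{j\in\cJ}\pm\pi(\vb z_j+tK_j).
\end{equation}
\end{lemma}

\begin{proof}
Call an integer \emph{allowed} if it is not $0$ or $\pm1$ modulo $Q$. Call $\bc\in\Z^m$ allowed if $\chi_j$ is allowed for all $j\in\cJ$. In that case $\|\bc\cdot\vb z_j\|_\T\geq2/Q$ for all $j$. Say that $\bc$ \emph{excludes} $\vb x\in\T^m$ if $\|\bc\cdot\vb x\|_\T<2/Q$. We first show that every $\vb x$ other than the points $\pm\pi(\vb z_j)$ is excluded by an allowed vector.

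Suppose that $x_j=\pm1/Q$ for some $j\in\cJ$. Another coordinate of $\vb x$ is non-zero, so we can choose $\chi_i\in\{2,3\}$ for $i\neq j$ with $\sum_{i\neq j}\chi_ix_i\neq0$ in $\T$. Every non-zero element of $\T$ is at distance less than $2/Q$ from $\{2/Q,\ldots,(Q-2)/Q\}$. Hence a suitable allowed $\chi_j$ exists.

Suppose instead that $x_j\neq\pm1/Q$ for all $j\in\cJ$. For each such $j$ there is an allowed integer $a$ with $\|ax_j\|_\T<2/Q$. This follows from density if $x_j$ is irrational. If $x_j$ has order $h$ prime to $Q$, take an allowed multiple of $h$. If $Q\mid h$, choose $a$ with $ax_j=1/h$. Either $a$ is allowed, or $a\equiv\pm1\pmod Q$; in the latter case $h>Q$ and $2a$ works. Now put $\chi_i=0$ for $i\notin\cJ$, and choose the signs of these integers one at a time to keep the partial sums of $\bc\cdot\vb x$ in $(-2/Q,2/Q)$ modulo $1$.

Let $M_0\equiv1\pmod Q$ be a positive common denominator of the vectors $\bphi$. If $M\equiv1\pmod Q$ is a positive multiple of $M_0$ and $\bphi\in\Phi_j$, then $M\bphi$ is allowed. Moreover, for small $\vb y$ and for $i\neq j$,
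\[
\|M\bphi\cdot(\vb z_j+\vb y)\|_\T=2/Q-M\bphi\cdot\vb y,\qquad\|M\bphi\cdot\vb z_i\|_\T=3/Q.
\]
Since $K_j$ is bounded, $\max_{\bphi\in\Phi_j}\bphi\cdot\vb y>0$ for $\vb y\neq\vb0$. So the vectors $M_0\bphi$ exclude punctured neighbourhoods of the points $\pm\pi(\vb z_j)$. By compactness, some finite set $\Xi$ of allowed vectors excludes every point except the $\pm\pi(\vb z_j)$. We include $\{2,3\}^m$ in $\Xi$, so that $\Xi$ generates $\Z^m$.

Choose $M$ so large that $M\max_{\bphi\in\Phi_j}\bphi\cdot\vb y\geq|\bc\cdot\vb y|$ for all $j$, all $\vb y$ and all $\bc\in\Xi$. Define $U$ by the list consisting of $\Xi$ and all the $M\bphi$. Then $Z(U)=\{\pm\pi(\vb z_j)\}$, and for small $\vb y$,
\[
D(\vb z_j+\vb y)=\tfrac12-\tfrac2Q+M\max_{\bphi\in\Phi_j}\bphi\cdot\vb y.
\]
Compactness gives \eqref{eq:sublevel}.
\end{proof}

We shall slice these polytopes close to a vertex. Given $\bl$ and $\vb w$ with $h=\bl\cdot\vb w>0$, and a point $\vb w'$ with $\bl\cdot\vb w'<h$, put
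\begin{equation}\label{eq:p}
\vb p(\vb w,\vb w')=\vb w+h\,\frac{\vb w'-\vb w}{h-\bl\cdot\vb w'}=\frac{h\vb w'-(\bl\cdot\vb w')\vb w}{h-\bl\cdot\vb w'}.
\end{equation}
This vector is orthogonal to $\bl$.

\begin{lemma}\label{lem:slice}
Let $K=\conv S$ with $S$ finite, let $\vb w\in S$ with $h=\bl\cdot\vb w>0$, and let $t_0,\eps>0$. Put $\Sigma=\{\vb x\in(t_0+\eps)K:\bl\cdot\vb x=t_0h\}$.
\begin{enumerate}
\item If $\vb w'\in K$ and $\eps h\leq t_0(h-\bl\cdot\vb w')$, then $t_0\vb w+\eps\vb p(\vb w,\vb w')\in\Sigma$.
\item If $\bl\cdot\vb w'<h$ for all $\vb w'\in S\setminus\{\vb w\}$, then $\Sigma\subseteq t_0\vb w+\eps\conv\{\vb p(\vb w,\vb w'):\vb w'\in S\setminus\{\vb w\}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=t_0+\eps$. The point $t_0\vb w+\eps\vb p(\vb w,\vb w')$ is where the ray from $t\vb w$ through $t\vb w'$ meets the hyperplane $\bl\cdot\vb x=t_0h$. In (1), this happens between $t\vb w$ and $t\vb w'$. In (2), the polytope $tK$ lies in the cone spanned by these rays, whose section by the hyperplane is the stated convex hull.
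\end{proof}

\subsection{Encoding polynomials by trees}
A \emph{weighted tree} is a finite rooted tree in which each non-root node $\nu$ carries an affine function $\alpha_\nu\in\Q[X_0,\ldots,X_r]$ with $\alpha_\nu(\vb0)>0$. We require the weights of the children of each non-leaf node to sum to $1$. The \emph{value} of a node is defined by
\[
G_\nu=0\quad\text{at a leaf},\qquad G_\nu=1+\sum_{\nu'\text{ child of }\nu}\alpha_{\nu'}G_{\nu'}\quad\text{otherwise}.
\]
The value of the tree is the value of its root.

\begin{lemma}\label{lem:tree}
If $F\in\Q[X_0,\ldots,X_r]$ has degree at most $d$ and $F(\vb0)=0$, then $2d+F$ is the value of a weighted tree.
\end{lemma}

\begin{proof}
Paths give all non-negative integer values, which settles $d=0$. For $d\geq1$, write $F=\sum_iX_i(c_i+F_i)$, where $c_i\in\Q$, $F_i(\vb0)=0$ and $\deg F_i\leq d-1$. Put $\theta=1/(4r+4)$. For each $i$, give the root four children. Two have weights $\theta\pm X_i/2$ and values $2d-2\pm F_i$, which exist by induction. The other two have weights $\theta\pm c_iX_i/4$ and values $2d\pm2$. These four contribute $\theta(8d-4)+X_i(c_i+F_i)$, so the root has value $2d+F$.
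\end{proof}

\subsection{Constructing the torus}\label{subsec:construct}
Let $A\subseteq\Z_{>0}$ be bounded Diophantine. Choose an integer polynomial $P(x_1,\ldots,x_r)$ and an odd integer $C\geq3$ such that every integer zero of $P$ has $x_1\in A$, and every large $s\in A$ is the first coordinate of a zero with all $|x_i|\leq s^{C-1}$.

Put $d=2\max(C,\deg P)$ and fix a prime $Q>4d+3$. Define
\begin{align*}
\widetilde P(y,x_1,\ldots,x_r)&=\bigl(y-(Q-1)x_1^C\bigr)^2+P(x_1,\ldots,x_r)^2,\\
F(X_0,\ldots,X_r)&=-X_0+X_0^d-2X_0^d\,\widetilde P\Bigl(\frac1{X_0},\frac{X_1}{X_0},\ldots,\frac{X_r}{X_0}\Bigr).
\end{align*}
Then $F$ is a polynomial of degree at most $d$ with $F(\vb0)=0$. We have $F\leq0$ whenever $0\leq X_0\leq1$, using continuity at $X_0=0$. Also
\begin{equation}\label{eq:F}
F\Bigl(\frac1N,\frac{x_1}N,\ldots,\frac{x_r}N\Bigr)=-\frac1N+\frac{1-2\widetilde P(N,x_1,\ldots,x_r)}{N^d}.
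\end{equation}

Fix a weighted tree with root $o$, depth $\Theta$, and value
\[
G_o=2d+\frac{Q-1}QF.
\]
Choose a rational $0<\eta<1/4$ such that every weight is at least $\eta$ on $[-\eta,\eta]^{r+1}$. On this cube, $0\leq G_\nu\leq\Theta$ for all $\nu$. Put $L=5Q(\Theta+2)$.

We work in $\R^m=\R^{m'}\times\R^{\cJ}$. The standard basis of $\R^{m'}$ consists of vectors $\vb w,\vb u_0,\ldots,\vb u_r$ and the following \emph{auxiliary} vectors: a vector $\vb v$, a vector $\vb y_\nu$ for each non-root node, and one further vector for each of the links defined next. If $\alpha_\nu=c+\sum c_iX_i$, put
\[
\vb e_\nu=\vb y_\nu-c\vb w-\sum_ic_i\vb u_i.
\]
Put $\vb g_\nu=-\vb w$ if $\nu$ is a leaf, and otherwise let $\vb g_\nu$ be the sum of the $\vb e_{\nu'}$ over the children of $\nu$. The \emph{links} are the pairs
\[
(\vb e_\nu,\vb g_\nu)\quad(\nu\neq o),\qquad(\vb v-\vb w,\ \vb g_o),\qquad(\vb v+\vb u_0-\vb w,\ \vb g_o).
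\]

Let $\vb w_*=(Q-1)\vb w$, and let $\ell>L$ be a prime to be chosen shortly. We define finite sets $S_j\subseteq\Q^{m'}$, indexed by $\cJ=\{0,1,\ldots,J\}$. Below, $\vb b$ runs over the standard basis of $\R^{m'}$. The first two sets are
\[
S_0=\{\vb w,\ \vb v+\vb u_0/\ell\},\qquad S_1=\{\vb w_*-\vb u_0\}\cup\{\pm(Q/\eta)\vb b:\vb b\neq\vb w\}.
\]
The sets $S_2,\ldots,S_J$ are:
\begin{itemize}
\item the singletons $\{\vb w_*+\vb y\}$ and $\{\vb w_*-\vb y\}$, for each auxiliary vector $\vb y$;
\item the set $\{\vb w_*+\vb y,\ \vb w_*+\vb y+\vb e,\ \vb w_*+\vb y+\vb g\}$, for each link $(\vb e,\vb g)$, where $\vb y$ is the auxiliary vector belonging to that link.
\end{itemize}
For $j\neq1$, let $\vb w_j$ be the first listed point of $S_j$.

Put $K_j'=\conv(S_j\cup\{\pm\vb b/L\})$, and write its facet inequalities as $\bphi\cdot\vb x\leq1$. Let $\Delta$ be a common denominator of these vectors $\bphi$ for $j\geq1$. The polytope $K_0'$ is the convex hull of a quadrilateral in the $(\vb v,\vb u_0)$-plane and of segments on the other axes. Its vectors $\bphi$ have entries in $\{1,\pm L,1\pm L/\ell\}$.

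For each $j$, choose a polytope $\Omega_j\subseteq\R^{\cJ}$ given by inequalities $\vb\psi\cdot\vb x'\leq\Delta$, where the $\vb\psi$ are integer vectors with $\psi_j\equiv-2$ and $\psi_i\equiv3\pmod Q$ for $i\neq j$. Such polytopes exist and can be arbitrarily small: start from one such $\vb\psi$ and add large positive and negative multiples of $Q$ to each coordinate in turn. We may thus arrange that $Q\Omega_0\subseteq\Omega_1$. Finally, put
\[
K_j=\conv(K_j'\cup\Omega_j)=\{(\vb x,\vb x'):\Delta\bphi\cdot\vb x+\vb\psi\cdot\vb x'\leq\Delta\text{ for all }\bphi,\vb\psi\}.
\]
This is the convex hull of $S_j$, the points $\pm\vb b/L$, and the vertices of $\Omega_j$. Among all these points, for all $j$, only $\vb v+\vb u_0/\ell$ depends on $\ell$. Let $\Delta'$ be a common denominator of the others, and now fix the prime $\ell>\max(L,4\Delta'^2Q^2)$.

Lemma \ref{lem:realize} applies to the polytopes $K_j/\Delta$. After multiplying $M$ by $\Delta$, we obtain a torus $U$ satisfying \eqref{eq:sublevel} for the $K_j$. Its dimension is $m>\Theta\geq2d$, which we can make arbitrarily large by increasing $C$. For a subtorus $T\subseteq U$, put $\tau(T)=(D(T)-D(U))/M$. For small $t$, we have $\tau(T)\leq t$ if and only if $T$ meets some $\pi(\vb z_j+tK_j)$.

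For a large integer $s$, set
\begin{gather*}
N=(Q-1)s^C,\qquad B=Q(2d+1)s^C,\qquad\rho=(\ell N-1)(B-1),\qquad\rho'=\rho N^{2^m}+1,\\
t_0=\frac1{QN},\qquad t=\frac1{Q(N-\rho/\rho')},\qquad R_{m-2}(s)=D(U)+Mt.
\end{gather*}
Then $R_{m-2}\in\Q(s)$, the integers $\rho$ and $\rho'$ are coprime, and
\begin{equation}\label{eq:eps}
\eps:=t-t_0=\frac{\rho}{QN(N\rho'-\rho)}\ll N^{-2^m-2}.
\end{equation}
All asymptotic notation below refers to $s\to\infty$ with $U$ fixed. We write
\[
\vb e_*=\ell\vb v+\vb u_0-\ell\vb w
\]
for the primitive direction from $\vb w$ to $\vb v+\vb u_0/\ell$.

Both directions of the proof use the following notation. Suppose that $\bl\cdot\vb w=N$, that $\bl$ vanishes on the auxiliary vectors, and that the numbers $X_i=\bl\cdot\vb u_i/N$ lie in $[-\eta,\eta]$. We evaluate $\alpha_\nu$, $G_\nu$ and $F$ at this point. Then $-\bl\cdot\vb e_\nu=N\alpha_\nu$ and $-\bl\cdot\vb g_\nu=N$, so $-\bl\cdot\vb f\in[\eta N,2N]$ for each vector $\vb f$ in a link. Given also $\bmu$, put
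\begin{equation}\label{eq:sigma}
\bxi=\eps\Bigl(\bmu-\frac{\bmu\cdot\vb w}N\bl\Bigr),\qquad\sigma(\vb f)=(Q-1)N\,\frac{\bxi\cdot\vb f}{-\bl\cdot\vb f}\quad\text{when }\bl\cdot\vb f<0.
\end{equation}
Thus $\bxi\cdot\vb w=0$, and $\bxi$ agrees with $\eps\bmu$ on the kernel of $\bl$. The value of $\sigma$ at a positive combination of vectors is a weighted average of its values at those vectors. In particular,
\begin{equation}\label{eq:average}
\sigma(\vb g_\nu)=0\quad\text{at a leaf},\qquad\sigma(\vb g_\nu)=\sum_{\nu'\text{ child of }\nu}\alpha_{\nu'}\sigma(\vb e_{\nu'})\quad\text{otherwise}.
\end{equation}
If $S_j$ belongs to the link $(\vb e,\vb g)$ with auxiliary vector $\vb y$, then \eqref{eq:p} gives
\begin{equation}\label{eq:link}
\bxi\cdot\vb p(\vb w_j,\vb w_j+\vb f)=\bxi\cdot\vb y+\sigma(\vb f)\qquad\text{for }\vb f\in\{\vb e,\vb g\}.
\end{equation}
Similarly,
\begin{equation}\label{eq:signal}
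\bxi\cdot\vb p(\vb w,\vb v+\vb u_0/\ell)=\sigma(\vb e_*)/(Q-1).
\end{equation}

\subsection{Reading a solution from a subtorus}

\begin{lemma}\label{lem:sound}
If $s$ is large and $R_{m-2}(s)\in\cS_{m-2}(U)$, then $s\in A$.
\end{lemma}

\begin{proof}
Let $T$ have codimension two and $\tau(T)=t$. The number $D(U)+Mt_0$ has denominator dividing $2QN$. By \eqref{eq:eps} and Lemma \ref{lem:gap}, some $W\supseteq T$ has $\tau(W)=t_0$. Since $0<t_0<t$, we can write $W=H_{\bl}$ and $T=H_{\bl}\cap H_{\bmu}$.

\emph{Step 1: bounding $\bl$.} For each $j$, the interior of the interval $\bl\cdot(\vb z_j+t_0K_j)$ contains no integer. It contains $\bl\cdot\vb z_j\in\frac1Q\Z$, so
\begin{equation}\label{eq:bound}
|\bl\cdot\vb x|\leq(Q-1)N\qquad\text{for all }j\text{ and all }\vb x\in K_j.
\end{equation}
The set $S_1$ now gives $|\bl\cdot\vb b|\leq\eta N$ for $\vb b\neq\vb w$. The points $\vb w_*\pm\vb v$ give $|\bl\cdot\vb w|\leq N$. Using also $Q\Omega_0\subseteq\Omega_1$, we see that $|\bl\cdot\vb x|<N$ at every vertex $\vb x\neq\vb w$ of $K_0$.

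\emph{Step 2: a divisibility condition.} Choose $j$ and $\vb x\in K_j$ with $\pi(\vb z_j+t\vb x)\in T$. The numbers $\gamma_1=t\bl\cdot\vb x$ and $\gamma_2=t\bmu\cdot\vb x$ lie in $\frac1Q\Z$. We have $\gamma_1\neq0$ because $\bl\cdot\vb z_j\notin\Z$. Changing the sign of $\bl$ if necessary, assume that $\gamma_1>0$.

By the minimality of $t$, the point $(\gamma_1,\gamma_2)$ is on the boundary of the polygon that is the image of $tK_j$ under $(\bl,\bmu)$. That boundary is covered by images of edges. We may therefore assume that $\vb x$ is on an edge of $K_j$.

Let $h$ be the maximum of $\bl$ on $K_j$. Then $t_0h\leq\gamma_1\leq th$, so the integer $QN\gamma_1$ differs from $h$ by $O(\eps N^2)=o(1)$. The values of $\bl$ at vertices have bounded denominators, and hence $h=QN\gamma_1$. Next, $\bl\cdot\vb x=ht_0/t$ is smaller than $h$ by a positive amount $o(1)$. So one endpoint $\vb w'$ of our edge has $\bl\cdot\vb w'=h$. Write $\vb x=\vb w'+\theta\vb f$, with $\theta>0$ and $\vb f\in\Z^m$ primitive, and put
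\[
a=-\bl\cdot\vb f\in\Z_{>0},\qquad\beta=\gamma_2-t_0\bmu\cdot\vb w',\qquad b=QN\beta.
\]

The segment from $\vb z_j+t_0\vb w'$ to $\vb z_j+t\vb x$ projects into $H_{\bl}$. Each of its points other than the last lies in $\vb z_j+t'K_j$ for some $t'<t$, and so does not project into $T$. Hence $0<|\beta|<1$. Changing the sign of $\bmu$ if necessary, assume that $\beta>0$.

Let $p=Q(\gamma_1\bmu\cdot\vb f+\gamma_2a)\in\Z$. Eliminating $\theta$ from the formulas for $\gamma_1$ and $\gamma_2$ gives
\[
p/Q=t\,(h\,\bmu\cdot\vb f+a\,\bmu\cdot\vb w')=t\,(Np-ab).
\]
By the definition of $t$, this says that
\begin{equation}\label{eq:div}
ab\rho'=p\rho.
\end{equation}

\emph{Step 3: identifying the edge.} Suppose that neither endpoint of the edge is $\vb v+\vb u_0/\ell$. Then $\Delta'b\in\Z$, and $a\leq2\Delta'QN$ by \eqref{eq:bound}. By \eqref{eq:div}, $\rho$ divides the positive integer $\Delta'ab$. Therefore
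\[
\ell N^2/2\leq\rho\leq2\Delta'^2Q^2N^2,
\]
contrary to the choice of $\ell$. So $j=0$, and one endpoint is $\vb v+\vb u_0/\ell$.

Since $\bl\cdot\vb w'=QN\gamma_1\geq N$, Step 1 shows that $\vb w'=\vb w$ and $\bl\cdot\vb w=N$. Thus $\vb f=\vb e_*$, the number $b$ is an integer, and $\rho\mid ab$. Applying \eqref{eq:bound} to $\vb w_*\pm\vb y$ and $\vb w_*-\vb u_0$, we find that $\bl$ vanishes on every auxiliary vector and that $\bl\cdot\vb u_0\geq0$. In particular, the notation \eqref{eq:sigma} is available, and
\[
a=\ell N-\bl\cdot\vb u_0\leq\ell N.
\]

\emph{Step 4: bounding $b$.} Let $S_i$ belong to a link $(\vb e,\vb g)$. We have $t_0\bl\cdot\vb w_i=(Q-1)/Q$, so the first sentence of Step 1 forces $\bl\cdot(\vb z_i+t_0\vb w_i)\in\Z$. For $0<\eps'<\eps$, consider the segment joining the two points
\[
\vb z_i+t_0\vb w_i+\eps'\vb p(\vb w_i,\vb w_i+\vb e),\qquad\vb z_i+t_0\vb w_i+\eps'\vb p(\vb w_i,\vb w_i+\vb g).
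\]
By Lemma \ref{lem:slice}(1), it lies in $\vb z_i+(t_0+\eps')K_i$ and projects into $H_{\bl}$. Its projection misses $T$, so $\bmu$ varies by less than $1$ along it. Letting $\eps'\to\eps$ and using \eqref{eq:link}, we obtain
\[
\sigma(\vb e)\leq\sigma(\vb g)+1\qquad\text{for every link }(\vb e,\vb g).
\]

By \eqref{eq:average} and induction from the leaves, $\sigma(\vb g_\nu)\leq G_\nu$ for every node. Since $\vb e_*=(\ell-1)(\vb v-\vb w)+(\vb v+\vb u_0-\vb w)$, the last two links give $\sigma(\vb e_*)\leq1+G_o$. We also have $t\vb x=t_0\vb w+\eps\vb p(\vb w,\vb v+\vb u_0/\ell)$, because both sides lie on the line $t\vb w+\R\vb e_*$ and have the same product with $\bl$. So $\beta=\sigma(\vb e_*)/(Q-1)$ by \eqref{eq:signal}, and
\begin{equation}\label{eq:b}
b\leq\frac{QN}{Q-1}(1+G_o)=B+NF\leq B.
\end{equation}

\emph{Step 5: conclusion.} We have $0<ab\leq\ell NB<2\rho$ and $\rho\mid ab$, so $ab=\rho$. Now $\rho\equiv1\pmod s$, whereas $s$ divides both $\ell N$ and $B$. Hence $a\leq\ell N-1$ and $b\leq B-1$, and equality must hold in both. Thus $\bl\cdot\vb u_0=1$, and \eqref{eq:b} gives $F\geq-1/N$. By \eqref{eq:F}, the non-negative integer $\widetilde P(N,\bl\cdot\vb u_1,\ldots,\bl\cdot\vb u_r)$ is zero. Since $C$ is odd, $\bl\cdot\vb u_1=s$, and so $s\in A$.
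\end{proof}

\subsection{Building a subtorus from a solution}

\begin{lemma}\label{lem:complete}
If $s\in A$ is large, then $U$ has a subtorus $T$ of codimension two and height $s^{O(1)}$ such that $D(T)=R_{m-2}(s)$ and $Z(T)$ is a single pair of opposite points.
\end{lemma}

\begin{proof}
Take a zero $(x_1,\ldots,x_r)$ of $P$ with $x_1=s$ and $|x_i|\leq s^{C-1}$. Define $\bl\in\Z^m$ to vanish on the auxiliary vectors and to satisfy
\[
\bl\cdot\vb w=N,\quad\bl\cdot\vb u_0=1,\quad\bl\cdot\vb u_i=x_i\ \ (i\geq1),\quad\bl\cdot\vb z_0=-\tfrac1Q,\quad\bl\cdot\vb z_j=\tfrac1Q\ \ (j\geq1).
\]
Then all $X_i=o(1)$, and $F=-1/N+N^{-d}$ by \eqref{eq:F}. Put
\[
\beta=\frac{B-1}{QN},\qquad\vartheta=\frac{(Q-1)\beta}{1+G_o},\qquad\omega=\frac{Q-1}{2Q}+\frac{Q-1}{QN}.
\]
We have $(Q-1)\beta=2d+1-\frac{Q-1}{QN}$ and $1+G_o=(Q-1)\beta+\frac{Q-1}QN^{-d}$. It follows that $1/Q<\beta<1/2$, that $0<\vartheta<1$, and that $1-\vartheta\gg N^{-d}$.

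We first define a real vector $\bxi^*\in\R^{m'}$, which $\bxi$ will approximate. Write $\sigma^*$ for the function \eqref{eq:sigma} formed with $\bxi^*$. Let $\bxi^*$ vanish on $\vb w,\vb u_1,\ldots,\vb u_r$, and set $\bxi^*\cdot\vb v=\beta$ and $\bxi^*\cdot\vb u_0=-\beta/N$. Then
\[
\sigma^*(\vb v-\vb w)=\sigma^*(\vb v+\vb u_0-\vb w)=\sigma^*(\vb e_*)=(Q-1)\beta=\vartheta(1+G_o).
\]
Choose $\bxi^*\cdot\vb y_\nu$ so that $\sigma^*(\vb e_\nu)=\vartheta(1+G_\nu)$. By \eqref{eq:average}, $\sigma^*(\vb g_\nu)=\vartheta G_\nu$. Hence $\sigma^*(\vb e)-\sigma^*(\vb g)=\vartheta$ for every link. On the auxiliary vector $\vb y$ of the link $(\vb e,\vb g)$, we can therefore choose $\bxi^*$ so that
\begin{equation}\label{eq:centre}
\omega+\bxi^*\cdot\vb y+\sigma^*(\vb e)=\frac{1+\vartheta}2,\qquad\omega+\bxi^*\cdot\vb y+\sigma^*(\vb g)=\frac{1-\vartheta}2.
\end{equation}
All coordinates of $\bxi^*$ are at most $\Theta+1+o(1)$ in absolute value.

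Now we define $\bmu\in\Z^m$. Set
\[
\bmu\cdot\vb w=-(B-1),\qquad\bmu\cdot\vb z_0=0,\qquad\bmu\cdot\vb z_1=\tfrac1Q,\qquad\bmu\cdot\vb z_j=\tfrac{Q-1}{2Q}\quad(j\geq2).
\]
On each basis vector $\vb b\neq\vb w,\vb u_0$ of $\R^{m'}$, let $\bmu\cdot\vb b$ be a multiple of $QN$ for which $\bxi\cdot\vb b=\bxi^*\cdot\vb b+O(\eps N)$. Finally, choose $\bmu\cdot\vb u_0$ so that $\bmu\cdot\vb e_*=\rho'$. By \eqref{eq:eps},
\begin{equation}\label{eq:exact}
\bxi\cdot\vb e_*=\eps\Bigl(\rho'-\frac\rho N\Bigr)=\frac\rho{QN^2}=\bxi^*\cdot\vb e_*.
\end{equation}
So the estimate $\bxi\cdot\vb b=\bxi^*\cdot\vb b+O(\eps N)$ holds for $\vb b=\vb u_0$ too. The coordinates of $\bxi$ in $\R^{\cJ}$ are $O(\eps)$.

The minor of $(\bl,\bmu)$ in the coordinates $0,1\in\cJ$ is $-1$. Therefore $T=H_{\bl}\cap H_{\bmu}$ is a subtorus of codimension two, and its height is $s^{O(1)}$.

We now list the points of $\vb z_j+tK_j$ that project into $T$. On every $K_j$ we have $\bl\cdot\vb x\geq-N/L$. On $K_1$ we have $\bl\cdot\vb x\leq(Q-1)N-1$, so $\bl\cdot(\vb z_1+tK_1)\subseteq(0,1)$ and there are no such points.

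Let $j\neq1$. The maximum of $\bl$ on $K_j$ is attained only at $\vb w_j$, and the only integer in $\bl\cdot(\vb z_j+tK_j)$ is $\bl\cdot(\vb z_j+t_0\vb w_j)$. By Lemma \ref{lem:slice}(2), the points in question lie in the convex hull of the points
\[
\vb q(\vb w')=\vb z_j+t_0\vb w_j+\eps\vb p(\vb w_j,\vb w'),
\]
where $\vb w'\neq\vb w_j$ runs over $S_j$, the points $\pm\vb b/L$, and the vertices of $\Omega_j$. We have
\[
\bmu\cdot\vb q(\vb w')=\bmu\cdot(\vb z_j+t_0\vb w_j)+\bxi\cdot\vb p(\vb w_j,\vb w').
\]
If $\vb w'\notin S_j$, then $|\bl\cdot\vb w'|\leq N/L$ and $|\bxi\cdot\vb w'|\leq(\Theta+2)/L$. Also $|\bxi\cdot\vb w_j|\leq\Theta+2$. The second formula in \eqref{eq:p} then gives
\begin{equation}\label{eq:small}
|\bxi\cdot\vb p(\vb w_j,\vb w')|\leq4(\Theta+2)/L<1/Q.
\end{equation}

For $j\geq2$ we have $\bmu\cdot(\vb z_j+t_0\vb w_j)\equiv\omega\pmod1$. All the numbers $\omega+\bxi\cdot\vb p(\vb w_j,\vb w')$ lie in $(0,1)$. For $\vb w'\notin S_j$ this follows from \eqref{eq:small}. For $\vb w'\in S_j$ it follows from \eqref{eq:link} and \eqref{eq:centre}, since $\eps N=o(N^{-d})$. So no point of $\vb z_j+tK_j$ projects into $T$.

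For $j=0$ we have $\bmu\cdot(\vb z_0+t_0\vb w)=-\beta$. By \eqref{eq:small}, $\bmu\cdot\vb q(\vb w')\in(-1,0)$ for $\vb w'\notin S_0$. By \eqref{eq:signal} and \eqref{eq:exact}, $\bmu\cdot\vb q(\vb v+\vb u_0/\ell)=0$. This last point lies in $\vb z_0+tK_0$ by Lemma \ref{lem:slice}(1).

Thus exactly one point of $\bigcup_j(\vb z_j+tK_j)$ projects into $T$. It is not an interior point, because $\dim T>0$. Hence $\tau(T)=t$, and $Z(T)$ consists of the projection of this point and its negative.
\end{proof}

Apart from the height bound, both proofs remain valid when $N^{2^m}$ is replaced by any larger integer in the definition of $\rho'$. By \eqref{eq:eps}, the resulting values of $1/\eps$ form an arithmetic progression. So for each large $s$ there is a set $D(U)+Mt_0+1/\Prog(\alpha,\beta)$ that lies in $\cS_{m-2}(U)$ if $s\in A$, and is disjoint from it otherwise.

\subsection{Lowering the dimension}
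The next lemma is a quantitative relative of the ``one very fast runner'' construction in \cite{Kravitz}. The sieve at the end of its proof is taken from the proof of \cite[Lemma 2.7]{Tr}.

\begin{lemma}\label{lem:descent}
There is $C_1=C_1(U)$ with the following property. Let $W\subseteq U$ have dimension $k\geq2$ and height at most $H$. Suppose that $D(W)=1/2-\kappa$ with $0<\kappa<1/2$, and that $Z(W)$ is a single pair of opposite points. Let $q\in\Z_{>0}$ and $\eps$ satisfy
\[
0<\eps\leq H^{-C_1},\qquad q\eps<1/3,\qquad q(\kappa-\eps)\in\Z.
\]
Then $W$ contains a subtorus $W'$ of dimension $k-1$ and height $(qH)^{O(1)}$ such that $D(W')=D(W)+\eps$ and $Z(W')$ is a single pair of opposite points.
\end{lemma}

\begin{proof}
The implied constants below do not depend on $C_1$. Identify $W$ with $\T^k$ so that the vectors $\bc_i\in\Z^k$ have height $H^{O(1)}$. Write $Z(W)=\{\pm\pi(\vb z)\}$. By Lemma \ref{lem:flag}, $\pi(\vb z)$ has order $g\leq H^{O(1)}$. Let $I$ be the set of $i$ with $\|\bc_i\cdot\vb z\|_\T=\kappa$, and change signs so that $\bc_i\cdot\vb z\equiv-\kappa\pmod1$ for $i\in I$. Since $\vb z$ is an isolated minimum, the polyhedron
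\[
K=\{\vb y\in\R^k:\bc_i\cdot\vb y\leq1\text{ for }i\in I\}
\]
is bounded. Its vertices have height $H^{O(1)}$.

Consider the polytopes \eqref{eq:Y} for $W$. By Cramer's rule, the level at which any one of them becomes non-empty has denominator $H^{O(1)}$. So for large $C_1$, the only ones that are non-empty at level $D(W)+\eps$ are the integer translates of those through $\pm\vb z$. In the one through $\vb z$, all inequalities other than $\bc_i\cdot(\vb x-\vb z)\leq\eps$, for $i\in I$, have slack at least $1/g$ at $\vb z$. They are therefore redundant for large $C_1$, and
\begin{equation}\label{eq:descent}
\{\vb x\in W:D(\vb x)\leq D(W)+\eps\}=\pm\pi(\vb z+\eps K).
\end{equation}

Let $\vb p$ be a vertex of $K$ of greatest Euclidean length, and put $\bl^*=\vb p/\|\vb p\|_2^2$. Then $\bl^*\cdot\vb p=1$, and $-1\leq\bl^*\cdot\vb y\leq1-H^{-O(1)}$ at every other vertex $\vb y$. Put $\vb z'=\vb z+\eps\vb p$ and
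\[
\Gamma=\{\bl\in\Z^k:\bl\cdot\vb z'\in\Z\}.
\]
Let $h>0$ generate the group $\Gamma\cdot\vb p\subseteq\Q$, and let $\Gamma_h=\{\bl\in\Gamma:\bl\cdot\vb p=h\}$.

Choose $i\in I$ with $\bc_i\cdot\vb p=1$. Then $\bc_i\cdot\vb z'\equiv-(\kappa-\eps)$. This shows that $D(\vb z')=D(W)+\eps$ and that $q\bc_i\in\Gamma$, whence $h\leq q$. On the other hand, for $\bl\in\Gamma_h$ the positive number $\eps h=\bl\cdot\vb z'-\bl\cdot\vb z$ lies in $\frac1g\Z$. Hence $h\geq1/(g\eps)$.

We claim that $\Gamma_h$ contains a primitive $\bl$ with
\begin{equation}\label{eq:near}
\|\bl-h\bl^*\|_2\leq H^{O(1)}\sqrt h.
\end{equation}
The group $\Z^k/\Gamma$ is cyclic and $k\geq2$, so no prime divides every vector of $\Gamma$. The set $\Gamma_h$ is a coset of a lattice, and it generates $\Gamma$. By the Chinese remainder theorem, some $\bl\in\Gamma_h$ is divisible by no prime factor of $g$.

Make a unimodular change of coordinates of height $H^{O(1)}$ so that $\vb p$ lies on the positive first axis. Then $\lambda_1=h/p_1$, and adding multiples of $g$ to the other coordinates preserves $\Gamma_h$. We may thus bring each of those coordinates within $g$ of the corresponding coordinate of $h\bl^*$.

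Suppose that $e$ distinct primes divide $\lambda_1$ but not $g$. By inclusion--exclusion, among $Y$ consecutive integers $y$ there are at least $2^{-e}Y-2^e$ for which none of these primes divides $\lambda_2+gy$. As only six primes are smaller than $16$, we have $4^e\leq4^6\sqrt{\lambda_1}$. Some $y\ll\sqrt{\lambda_1}$ therefore works, and replacing $\lambda_2$ by $\lambda_2+gy$ proves the claim.

Since $h\geq H^{C_1}/g$, the estimate \eqref{eq:near} implies, for large $C_1$, that $-2h\leq\bl\cdot\vb y<h$ on $K\setminus\{\vb p\}$. The interval $\bl\cdot(\vb z+\eps K)$ then has length at most $3\eps h<1$. Its right endpoint is an integer and is attained only at $\vb z'$. By \eqref{eq:descent}, the subtorus $W'=H_{\bl}$ of $W$ has the required properties.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Take $U$ from Subsection \ref{subsec:construct}. We construct $R_k$ by downward induction on $k$, so that $D(U)<R_k(s)<1/2$ and the following hold for large $s$:
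\begin{enumerate}
\item if $R_k(s)\in\cS_k(U)$, then $s\in A$;
\item if $s\in A$, then $R_k(s)=D(T)$ for a $k$-dimensional subtorus $T\subseteq U$ of height $s^{O(1)}$ such that $Z(T)$ is a single pair of opposite points.
\end{enumerate}
Lemmas \ref{lem:sound} and \ref{lem:complete} give the case $k=m-2$.

Suppose that $R_k$ has been constructed and $k\geq2$. Write $\kappa=1/2-R_k(s)=f(s)/g(s)$, where $f,g\in\Z[s]$ have positive leading coefficients. For a large fixed integer $E$, put
\[
q=g(s)s^E+1,\qquad\eps=\kappa/q,\qquad R_{k-1}(s)=R_k(s)+\eps.
\]
Then $q\eps=\kappa<2/Q<1/3$ and $q(\kappa-\eps)=f(s)s^E\in\Z_{>0}$. If $E$ is large enough, Lemma \ref{lem:descent} gives (2) for $k-1$.

We may also assume that $\eps<c_0(2g(s))^{-2^m}$. If a subtorus $T$ of dimension $k-1$ has $D(T)=R_{k-1}(s)$, then Lemma \ref{lem:gap} gives $W\supseteq T$ with $D(W)=R_k(s)$. Necessarily $\dim W\geq k$, so $R_k(s)\in\cS_k(U)$ by \eqref{eq:acc}. This gives (1) for $k-1$ and completes the induction.

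Finally, let $k+j\leq m-2$. If $R_{k+j}(s)\in\acc^j\cS_k(U)$, then $s\in A$ by \eqref{eq:acc} and (1). If $s\in A$, then the subtorus of dimension $k+j$ given by (2) is thin, so $R_{k+j}(s)\in\acc^j\cS_k(U)$ by Lemma \ref{lem:thin}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Theorem \ref{thm:univ}, with $m>\max(c,k+1)$, shows that (1) implies (2) and (3). For the converses, write $R=p(s)/q(s)$ with $p,q\in\Z[s]$ and $q$ eventually positive, and substitute into Theorem \ref{thm:dioph}. Changing finitely many elements of a bounded Diophantine set leaves it bounded Diophantine.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complexity}]
Membership in a fixed spectrum is in NP by Theorem \ref{thm:dioph}. Manders and Adleman \cite{MA} proved that it is NP-complete to decide, given natural numbers $a,b,c$, whether $ax^2+by=c$ has a solution in natural numbers. Encode triples by iterating the pairing $(a,b)\mapsto(a+b)^2+a+1$. The codes of the solvable instances form a bounded Diophantine set $A$. For the torus of Theorem \ref{thm:univ}, the map $s\mapsto R_k(s)$, corrected at finitely many inputs, is a polynomial-time reduction from $A$ to $\cS_k(U)$. This proves (1).

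For (2), given an integer polynomial $P_0$, let $A$ be the set of $s>0$ such that $P_0$ has an integer zero $\vb x$ with $\|\vb x\|_2^2\leq s$. This set has an explicit bounded Diophantine definition, and it is infinite exactly when $P_0$ has an integer zero. The torus $U$ and the function $R_{m-2}$ can be computed from this definition. Indeed, Subsection \ref{subsec:construct} uses only finite computations with polynomials and rational polytopes. The set $\Xi$ and the integer $M$ in Lemma \ref{lem:realize} can be found by exhaustive search, since the required properties can be tested by linear programming. An algorithm as in (2) would therefore decide whether $P_0$ has an integer zero, contradicting the unsolvability of Hilbert's tenth problem \cite{Mat}.
\end{proof}

\end{document}
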